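# The Complexity of Competitive Information Design for Pandora's Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the variant of Pandora's Box (Weitzman, 1979) in which every box is a sender who designs the signal seen on inspection and wants to be selected. Ding, Feng, Ho, Tang and Xu (2023) characterized its pure symmetric equilibria for identical boxes. We determine the complexity of the game with heterogeneous boxes. (1) A subgame-perfect equilibrium exists for all priors and costs. (2) Computing an equilibrium to inverse-polynomial accuracy is PPAD-complete. Hardness holds for independent priors with at most three atoms, however the agent breaks ties. It holds with or without inspection costs, so it also covers the standard model of competitive Bayesian persuasion. (3) An approximate equilibrium can be computed in polynomial time if either the senders or the agent may make an arbitrarily small constant error. Thus the problem has a polynomial-time approximation scheme, and has no fully polynomial one unless PPAD = FP.

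## 1 Introduction

In the Pandora's Box problem of Weitzman (1979), an agent pays to open boxes with independent random prizes and finally keeps one prize. The boxes may differ arbitrarily in their distributions and costs, and the problem remains easy: the agent computes one reservation value per box and searches in that order.

In many applications a box is a seller who controls what an inspection reveals. Ding et al. (2023) and Au and Whitmeyer (2023) model this by letting each box commit to a signaling mechanism before the search. Revealing more attracts an earlier visit, while pooling makes a visit more likely to end in a sale. Their equilibrium characterizations mainly concern identical boxes, but sellers are rarely identical.

**Example 1.1 (Test Drives).** A buyer considers cars at several dealers, each of whom announces what its test drive includes. The cars have different quality distributions, and the dealers are at different distances. To predict what the buyer will learn, one must solve the game with different priors and costs.

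We ask whether this game, like Weitzman's problem, remains tractable for heterogeneous boxes. There are reasons to expect so. The prizes are independent, all senders have the same objective, their payoffs sum to one, and the winner is determined by comparing one number per box. We show that the game is nevertheless as hard as computing a Nash equilibrium of an arbitrary bimatrix game.

### 1.1 Our Contribution

In an $(\varepsilon,\eta)$-equilibrium, no sender can gain more than $\varepsilon$, and the agent's search is within $\eta$ of optimal in every subgame.

**Equilibrium existence.** Every instance has an exact subgame-perfect equilibrium in mixed strategies (Theorem 3.3). As is usual in persuasion, the agent's tie-breaking is part of the equilibrium.

**The complexity of equilibrium.** Our main result is that computing an $(n^{-2},n^{-5})$-equilibrium with $n$ boxes is PPAD-complete (Theorem 4.1). Each prior in the reduction has at most three atoms. The costs can all be $0$, or all be $1/(4n)$. Hardness persists for an exactly optimal agent who breaks ties uniformly (Corollary 5.2), and for priors with positive densities (Corollary 5.3). So, unless PPAD = FP, the known characterizations have no extension to heterogeneous boxes that yields an equilibrium efficiently.

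The reduction faces two obstacles. First, we cannot design payoffs or an interaction graph. We can only place atoms on a line, and a sender who overtakes a rival affects that rival in return. We obtain one-way influence by arranging the senders' pooling intervals as chords of a parabola. Second, this arrangement needs a prescribed background of competition, which must itself be supplied by strategic boxes. We show that a long ladder of binary boxes reproduces the required background in every approximate equilibrium.

**An approximation scheme.** We compute an $(\varepsilon,\eta)$-equilibrium in time $(n/(\varepsilon\eta))^{O(1/\max\{\varepsilon,\eta\})}$ times a polynomial in the input length (Theorem 5.1). Hardness therefore requires both errors to vanish.

### 1.2 Related Work

The senders in our model are Bayesian persuaders in the sense of Kamenica and Gentzkow (2011). The closest works are Ding et al. (2023), who characterize pure symmetric equilibria and show that they may not exist, and Au and Whitmeyer (2023), who solve the symmetric game with binary prizes. The latter also treat two asymmetric firms and discuss continuous prizes. Du et al. (2026) study signals sent *before* inspection. They give an approximation scheme for one sender's best response and an existence result for their competitive extension.

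Without inspection costs, Au and Kawai (2020) and Hwang et al. (2019) characterize symmetric equilibria. For asymmetric senders, Du et al. (2024) prove existence under conditions on the priors and give conditions for verifying an equilibrium. They also observe that atoms can destroy existence when tie-breaking is fixed. Banerjee et al. (2025) bound the price of anarchy. To our knowledge, the complexity of finding an equilibrium was open both with and without costs.

Related hardness results use features that our game lacks. Hossain et al. (2024) prove PPAD-hardness for multi-sender persuasion with a common state, general utilities and a designed tie-breaking rule. Results for first-price auctions use subjective priors (Filos-Ratsikas et al., 2023), designed tie-breaking (Chen and Peng, 2023), or correlation (Chen et al., 2026).

We use the capped values of Kleinberg et al. (2016) and reduce from the Pure-Circuit problem of Deligkas et al. (2022). Our bounds on a sender's payoff use convex price functions, as in Dworczak and Martini (2019). Cai and Daskalakis (2011) showed that networks of strictly competitive games can be hard although zero-sum networks are easy. Our chords exploit a similar gap. Existence follows from Simon and Zame (1990), whose theorem was applied to information design by Koessler et al. (2022). Our dynamic program is in the style of Kearns et al. (2001). Goldberg et al. (2013) give approximation schemes for a different class of games won by the highest score.

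## 2 A Model of Competitive Information Design with Heterogeneous Boxes

**The game.** There are $n\ge2$ boxes. Box $i$ has a prize drawn independently from a known prior $H_i$ on $[0,1]$, and an inspection cost $c_i\in[0,1]$. Each box, also called a sender, posts a *mechanism*, which is a random map from its prize to a signal. Senders move simultaneously and may randomize over mechanisms.

The agent sees the posted mechanisms and opens boxes adaptively, observing the signal of each opened box. She finally selects one opened box and receives its prize minus all costs paid. A sender's payoff is its probability of being selected. An outside option can be represented by a free box with a deterministic prize.

**Solution concept.** A strategy of the agent assigns a search policy to every profile of mechanisms. It is *$\eta$-optimal* if each of these policies is within $\eta$ of optimal. A sender's *regret* is the supremum of its gains from unilateral deviations.

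**Definition 2.1.** An *$(\varepsilon,\eta)$-equilibrium* consists of an $\eta$-optimal strategy of the agent and mixed strategies of the senders, each with regret at most $\varepsilon$. A $(0,0)$-equilibrium is a subgame-perfect equilibrium.

**The computational problem.** The input to BoxEq consists of finitely supported rational priors, rational costs, and integers $1/\varepsilon,1/\eta\ge2$ in unary. The output lists, for each sender, a finite lottery over mechanisms with finitely many signals. These lotteries must form an $(\varepsilon,\eta)$-equilibrium with some strategy of the agent. Deviations to arbitrary mechanisms are allowed. Our upper bounds use one explicit strategy of the agent, and our lower bound holds for all of them.

## 3 The Agent's Strategy and Equilibrium Existence

Fix the posted mechanisms, and let $x_i$ be the posterior mean of prize $i$. The feasible laws $G_i$ of $x_i$ are exactly the mean-preserving contractions of $H_i$. The *reservation value* $\sigma_i$ solves $\mathbb E(x_i-\sigma_i)^+=c_i$, with the convention $\sigma_i=1$ if $c_i=0$. The *capped value* is $\kappa_i=\min\{x_i,\sigma_i\}\in[-1,1]$. Write $\kappa_{\rm sel}$ for the capped value of the selected box.

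**Lemma 3.1** (Kleinberg et al., 2016; Ding et al., 2023). *Every policy has expected payoff at most $\mathbb E\kappa_{\rm sel}$, with equality if it selects every opened box with $x_i>\sigma_i$. The optimal payoff is $\mathbb E\max_i\kappa_i$.*

In particular, every $\eta$-optimal policy satisfies
$$\mathbb E[\max_i\kappa_i-\kappa_{\rm sel}]\le\eta. \tag{1}$$

We will use the following *index policies*. Give each box a top label, and give each of its signals a label no larger than that. Signals with $x_i>\sigma_i$ must receive the top label. A closed box carries its top label, and an open box carries the label of its signal. Repeatedly consider the box with the highest label, breaking ties by a fixed priority order. Open it if it is closed, and select it otherwise.

Labels never increase, so this policy selects the box with the highest signal label, with ties broken by priority. By Lemma 3.1 it earns $\mathbb E\kappa_{\rm sel}$. With top labels $\sigma_i$ and signal labels $\kappa_i$, it is optimal for every priority order.

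Let $\kappa_i^\circ$ denote the capped value under full information. The next fact is essentially in Ding et al. (2023).

**Lemma 3.2.** *Under any mixed strategy, $\kappa_i$ is a mean-preserving contraction of $\kappa_i^\circ$.*

*Proof.* For each mechanism, $\mathbb E\kappa_i=\mathbb Ex_i-c_i$ and
$$\mathbb E(\kappa_i-t)^+=\big(\mathbb E(x_i-t)^+-c_i\big)^+\quad\text{for all }t. \tag{2}$$
By Jensen's inequality, full information maximizes the right side. Now average over mechanisms. ∎

**Theorem 3.3.** *For arbitrary priors and costs, a subgame-perfect equilibrium exists.*

The proof is in Appendix A.

## 4 The Complexity of Equilibrium

**Theorem 4.1.** *BoxEq is PPAD-complete. It is PPAD-hard even when $\varepsilon=n^{-2}$, $\eta=n^{-5}$, and every prior has at most three atoms. This holds when all costs equal $0$, and also when all costs equal $1/(4n)$.*

Allowing the agent an error only enlarges the set of solutions, so it strengthens the lower bound.

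### 4.1 Proof of Theorem 4.1

**Technical challenges and proof overview.** Consider a box whose prize is usually worthless and otherwise takes one of two values $a<b$. It can reveal these values or pool them at their mean $\ell$. Suppose that its winning probability lies on one line at $a,\ell,b$, and below that line elsewhere in $[a,b]$. Then the box is indifferent between revealing and pooling, and small changes by its rivals decide its choice. We encode a circuit in these choices, while controlling all mixed strategies of all boxes.

- **Step 1** defines a game of reveal-or-pool decisions and proves it PPAD-hard.
- **Step 2** turns this game into an instance of BoxEq by adding a ladder of boxes.
- **Step 3** shows that the ladder produces the intended winning probabilities.
- **Step 4** extracts a solution from any approximate equilibrium.
- **Step 5** proves membership in PPAD.

Proofs omitted here are in Appendix B.

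**Step 1 – Chord games.** In a *chord game*, player $i$ has a mass $m_i>0$, a bias $\beta_i$, and three *marked points* $a_i<\ell_i<b_i$. All marked points are distinct. The intervals $(a_i,\ell_i)$ and $(\ell_i,b_i)$ are the player's *left* and *right arcs*. Put $\theta_i=(\ell_i-a_i)/(b_i-a_i)$.

Player $i$ chooses $f_i\in[0,1]$, its probability of revealing. Define
$$\mu_i=m_i\big[f_i(1-\theta_i)\delta_{a_i}+(1-f_i)\delta_{\ell_i}+f_i\theta_i\delta_{b_i}\big],\qquad \mu_{-i}=\sum_{j\ne i}\mu_j,$$
where $\delta_z$ is the unit mass at $z$. The advantage of revealing is
$$D_i(f)=\beta_i+\theta_ib_i^2\,\mu_{-i}\big((\ell_i,b_i)\big)-(1-\theta_i)a_i^2\,\mu_{-i}\big((a_i,\ell_i)\big). \tag{3}$$
Thus revealing gains by overtaking rivals in the right arc, and loses by falling behind rivals in the left arc. Call $i$ *high* if $f_i\ge0.9$ and *low* if $f_i\le0.1$. A *solution* is a vector $f$ in which every player with $D_i(f)\ge1$ is high and every player with $D_i(f)\le-1$ is low.

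The chord of the parabola $x^2$ over $[a_i,b_i]$ is the line
$$L_i(x)=x^2+h_i(x),\qquad h_i(x)=(x-a_i)(b_i-x).$$
Its slope is $a_i+b_i$. For each marked point $z$ of player $i$, set $w(z)=L_i(z)$. The game is *admissible* if:

1. $w$ is strictly increasing on the set of all marked points;
2. $w(z)<L_i(z)$ whenever $z\in(a_i,b_i)$ is a marked point of another player.

For an integer $P\ge2$, the game has *size $P$* if it has at most $P$ players, its marked points are multiples of $1/P$ in $[1,P]$, its masses lie in $[1/P,P]$, and all $|\beta_i|\le P$.

**Proposition 4.2.** *Solving an admissible chord game, with its size given in unary, is PPAD-hard.*

We reduce from Pure-Circuit. An instance has nodes $1,\dots,N$, each the output of exactly one gate. A solution assigns $0$, $1$ or $\bot$ to each node, subject to two kinds of gates.

- A NOR gate has two inputs. Its output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
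- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete (Deligkas et al., 2022).

Draw an edge from each input of a gate to each of its outputs, and number the edges by integers $1\le e\le2N$. Edges of NOR gates are *copying*, and edges of PURIFY gates are *inverting*. Set
$$Z=100N,\quad \Lambda=Z^4,\quad \tau=\Lambda^{-2},\qquad y_v=Z+3v,\quad r_v=2Z+3v,\quad g_v=\Lambda+3v.$$
For each node $v$ we create a register, a relay, a link and a gate player. For each edge $e$ from $u$ to $v$ we create a wire. Masses are specified through the *flows* $s_i=(1-\theta_i)m_i$.

| Player | $a$ | $\ell$ | $b$ | Flow |
|---|---|---|---|---|
| $\mathrm{reg}(v)$ | $y_v-1$ | $y_v$ | $y_v+1$ | $\Lambda Z^3$ |
| $\mathrm{rel}(v)$ | $r_v-1$ | $r_v$ | $r_v+1$ | $\Lambda Z^4$ |
| $\mathrm{link}(v)$ | $y_v+\frac12$ | $r_v+\frac14-\tau$ | $r_v+\frac14$ | $Z$ |
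| $\mathrm{gate}(v)$ | $r_v+\frac12$ | $g_v-1$ | $g_v$ | $Z^2$ |
| $\mathrm{wire}(e)$ | $y_u\mp(\frac14+\frac eZ)$ | $g_v-\frac e\Lambda-\tau$ | $g_v-\frac e\Lambda$ | $1$ |

In the last row, copying edges take the minus sign and inverting edges take the plus sign.

Information is meant to travel along
$$\mathrm{reg}(u)\to\mathrm{wire}(e)\to\mathrm{gate}(v)\to\mathrm{rel}(v)\to\mathrm{link}(v)\to\mathrm{reg}(v).$$
Let $I_i(f)$ be the sum of $f_j$ over the immediate predecessors $j$ of $i$ in this diagram. Let $\chi_i=-1$ for gate players and inverting wires, and $\chi_i=1$ for all others.

**Lemma 4.3.** *This game is admissible. There are explicit numbers $k_i$ between $1/\mathrm{poly}(N)$ and $\mathrm{poly}(N)$ such that, for all $f$,*
$$\big|D_i(f)-D_i(0)-k_i\chi_iI_i(f)\big|\le k_i/50.$$

The gate player is what allows one-way influence around a cycle. It reads wires through its right arc and acts on the relay through its left arc. Since $b^2$ is far larger than $a^2$, it responds to the light wires and almost ignores the heavy relay.

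*Proof of Proposition 4.2.* Multiply all masses by a common polynomial factor so that every $k_i\ge10$. Give the two wires of each PURIFY gate thresholds $t_i=1/3$ and $t_i=2/3$. Give all other players threshold $1/2$. Choose the biases so that $D_i(0)=-k_i\chi_it_i$. All marked points are multiples of $\tau$, so the game has polynomial size.

By Lemma 4.3, in any solution, player $i$ is high if $\chi_i(I_i-t_i)\ge1/6$ and low if $\chi_i(I_i-t_i)\le-1/6$. In particular, if $\mathrm{gate}(v)$ is high or low, so are its relay, link and register. Hence $\mathrm{reg}(v)$ is high if all wires into $v$ are low, and is low if one of them is high.

Assign $1$ to $v$ if its register is high, $0$ if it is low, and $\bot$ otherwise. Copying wires preserve high and low, so all NOR gates are satisfied. Inverting wires exchange high and low, so a PURIFY gate copies a Boolean input to both outputs. Finally, let $u$ be the input of any PURIFY gate. If $f_{\mathrm{reg}(u)}\ge1/2$, the wire with threshold $1/3$ is low. Otherwise, the wire with threshold $2/3$ is high. In either case one output is Boolean. ∎

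**Step 2 – Constructing the boxes.** Fix an admissible chord game of size $P$. Let $\alpha=P^{-C}$ for a sufficiently large absolute integer $C$, and let $\omega=\alpha^5$. The notation $O^*(\cdot)$ hides factors $P^{O(1)}$ whose exponents do not depend on $C$.

*The background.* Let $X$ be the largest marked point, so $w(X)=X^2$. Add a marked point $0$ with $w(0)=1/2$. Extend $w$ to a continuous function $W$ on $\mathbb R$ as follows. Between consecutive marked points, $W$ is constant on the first half and linear on the second half. Outside $[0,X]$ it is constant.

Define $\widetilde W$ in the same way after replacing each $w(\ell_i)$ by $w(\ell_i)-\alpha\beta_i$. Both functions are nondecreasing and $O^*(1)$-Lipschitz. Their difference has supremum norm and Lipschitz constant $O^*(\alpha)$. Put $\Phi=\widetilde W/X^2$, and define
$$J=\alpha^{-4},\qquad p=\frac{1-\Phi(0)}J,\qquad \Phi_j=1-jp,\qquad \zeta_j=\min\{x\ge0:\Phi(x)=\Phi_{j-1}\}.$$
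Then $p\in[\alpha^4/2,\alpha^4]$ and $X=\zeta_1>\dots>\zeta_{J+1}=0$. By the Lipschitz bound, consecutive $\zeta_j$ differ by more than $2\omega$.

*The boxes.* Define the *score* of a box as $K_i=(4\kappa_i-1)/\omega$. A capped value of $0$ has score $-1/\omega$, and we then call the box *absent*. We specify the boxes by their scores under full information.

- *Player box $i$* is present with probability $p_i=\alpha m_i$. When present, its score is $b_i$ with probability $\theta_i$ and $a_i$ otherwise.
- *Ladder box $j\in\{1,\dots,J\}$* is present with probability $p_j=p/\Phi_{j-1}$, and then has score $\zeta_j$.
- One *floor box* always has score $0$.

The total number of boxes satisfies $J\le n\le2J$.

Let the common cost be any $c\in[0,1/(4n)]$. To obtain a box's prior, take the specified law of its capped value and raise its top atom by $c/q$, where $q$ is the probability of that atom. Since $q\ge1/(2n)$, all prizes lie in $[0,1]$. Capping undoes this raise, so full information gives the specified scores. A player box can also *pool*, by revealing only whether it is present. Its score when present is then exactly $\ell_i$.

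*Feasible scores.* By Lemma 3.2, under any mixed strategy, each score lies between the extreme full-information scores of its box. In particular, the floor's score is always $0$. Moreover,
$$\Pr[K_i\ge-1]\le p_i(1+O^*(\omega)),\qquad \mathbb E(K_i-a_i)^+\le p_i(\ell_i-a_i). \tag{4}$$
The first bound holds for player and ladder boxes, by Markov's inequality for $K_i+1/\omega\ge0$. The second holds for player boxes.

For Steps 3 and 4, fix a profile in which **the senders' regrets sum to at most $1/n$ and the agent is $2n^{-5}$-optimal**. Its scores $K_i$ are independent. We use the equilibrium conditions only through the next lemma, whose margin $\omega$ makes tie-breaking irrelevant.

**Lemma 4.4.** *Let $S$ be a set of boxes. For each $i\in S$, let $K_i'$ be the score from some deviation of $i$. Then*
$$\sum_{i\in S}\Pr\Big[K_i'>\max_{j\ne i}K_j+\omega\Big]\le\Pr\Big[\max_{i\in S}K_i\ge\max_{j\notin S}K_j-\omega\Big]+2\alpha^4.$$

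*Proof.* By (1) and Markov's inequality, the selected score is within $\omega$ of the maximum except with probability $\gamma=8n^{-5}/\omega^2$. This holds under the profile and after each deviation. So the deviation payoffs sum to at least the left side minus $n\gamma$. The current payoffs of $S$ sum to at most the probability on the right plus $\gamma$. Finally, $1/n+(n+1)\gamma\le2\alpha^4$. ∎

**Step 3 – The ladder is rigid.** Let $B$ be the distribution function of the highest ladder score.

**Lemma 4.5.** *For all $x\ge0$, $|B(x)-\Phi(x)|=O^*(\alpha^2)$.*

The ladder boxes can lower their scores but can hardly raise them. If many lowered their scores, their gains from returning to full information would sum to too much. The player boxes affect winning probabilities at order $\alpha$, so we need an error smaller than that. We obtain it because their contribution to the two sides of Lemma 4.4 telescopes.

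**Step 4 – Recovering a solution.** Let $N_z=[z-\frac1{4P},z+\frac1{4P}]$. For each player box define
$$f_i=1-\min\{1,\ \Pr[K_i\in N_{\ell_i}]/p_i\}.$$

**Lemma 4.6.** *The vector $f$ solves the chord game.*

The proof uses two price functions. The first shows that a present player box has almost all its mass near its three marked points. This determines the competition faced by the other player boxes up to $O^*(\alpha^2)$. The second then detects the sign of $D_i(f)$.

The vector $f$ is computable in polynomial time from an output of BoxEq, and an $(n^{-2},n^{-5})$-equilibrium meets our standing assumption. Proposition 4.2 and Lemma 4.6 therefore prove hardness.

**Step 5 – Membership in PPAD.** Let $d=\lfloor2/\eta\rfloor+1$.

**Lemma 4.7.** *The agent has an explicit $\eta$-optimal strategy that gives each signal a grade in $\{0,\dots,d-1\}$ and selects the highest grade, breaking ties toward the smallest index. The grade distributions available to sender $i$ form a polytope $Y_i$, which is a projection of a linear system of polynomial size. Every rational point of $Y_i$ can be implemented in polynomial time.*

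For $y_j\in Y_j$, let $F_j^<(k)$ and $F_j^\le(k)$ be the probabilities of a grade below $k$ and at most $k$. Sender $i$'s payoff is $\langle y_i,U_i\rangle$, where
$$U_i(k)=\prod_{j<i}F_j^<(k)\prod_{j>i}F_j^\le(k). \tag{5}$$
For $y\in[0,1]^{nd}$, let $\bar y$ be its Euclidean projection onto $\prod_iY_i$. Let $T_i(y)$ be the projection of $\bar y_i+U_i(\bar y)$ onto $Y_i$. The map $T$ has a polynomial Lipschitz constant, and is computable in polynomial time by convex quadratic programming. For such self-maps of a cube, finding $y$ with $\|T(y)-y\|_2\le\delta$ is in PPAD (Etessami and Yannakakis, 2010).

For such a point, $\|T(y)-\bar y\|_2\le\delta$ because projections are nonexpansive. For every $y_i'\in Y_i$, the projection inequality gives
$$\langle\bar y_i+U_i-T_i,\ y_i'-T_i\rangle\le0,\qquad\text{so}\qquad\langle U_i,\ y_i'-\bar y_i\rangle\le(\sqrt2+\sqrt d)\,\delta.$$
Taking $\delta=\varepsilon/(d+2)$ makes $\bar y$ an $(\varepsilon,\eta)$-equilibrium. This completes the proof of Theorem 4.1. ∎

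## 5 Approximation and Implications of Theorem 4.1

Proofs for this section are in Appendix C.

### 5.1 An Approximation Scheme

Theorem 4.1 rules out running time polynomial in the input length, $1/\varepsilon$ and $1/\eta$, unless PPAD = FP. Fixing either error removes the obstacle.

**Theorem 5.1.** *An $(\varepsilon,\eta)$-equilibrium can be computed in time $(n/(\varepsilon\eta))^{O(1/\max\{\varepsilon,\eta\})}$ times a polynomial in the input length.*

By (5), a sender depends on its rivals only through one prefix product and one suffix product. The algorithm tracks these products at a small set of grades.

### 5.2 Fixed Tie-Breaking and Continuous Priors

Earlier work usually fixes an exactly optimal agent who breaks ties uniformly. Exact equilibria need not exist under that convention, so we check that our hard instances still have approximate ones.

**Corollary 5.2.** *For each instance constructed in Step 2, fix any optimal strategy of the agent. There is a profile in which the senders' regrets sum to at most $1/n$, and finding one is PPAD-hard.*

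Atoms in the priors are not needed either.

**Corollary 5.3.** *BoxEq remains PPAD-complete, and Theorem 5.1 remains valid, for priors with positive piecewise-constant densities on $[0,1]$. Here the output mechanisms have finitely many signals and piecewise-constant signal probabilities.*

## 6 Conclusion

Heterogeneity adds no difficulty to Weitzman's search problem, but it makes the boxes' information design game PPAD-complete. Equilibria always exist and can be approximated to any fixed accuracy in polynomial time.

Our reduction uses a growing number of boxes and costs of at most $1/(4n)$, and our algorithms allow the agent a positive error. We leave open the complexity for a fixed number of boxes, the complexity for costs bounded away from zero, and algorithms for an exactly optimal agent.

## Appendix A. Missing Proof of Section 3

*Proof of Theorem 3.3.* Simon and Zame (1990) prove the following. Suppose finitely many players have compact metric strategy spaces, and the payoff correspondence is bounded and upper hemicontinuous, with nonempty compact convex values. Then some Borel selection from it defines a game with a mixed Nash equilibrium.

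Let sender $i$'s strategy space be the weakly compact set of mean-preserving contractions of $H_i$. For a profile $G$ and a nonempty set $S$ of boxes, put
$$R_G(S)=\Pr\Big[\max_{i\in S}\kappa_i=\max_j\kappa_j\Big].$$
Let $Q(G)$ be the set of probability vectors $q$ with $\sum_{i\in S}q_i\le R_G(S)$ for all $S$.

By (2), the law of $\kappa_i$ is weakly continuous in $G_i$. The event defining $R_G(S)$ is closed, so $R_G(S)$ is upper semicontinuous in $G$. Hence $Q$ has a closed graph.

For a priority order $\pi$, let $q^\pi(G)$ be the selection probabilities of the optimal index policy. This vector lies in $Q(G)$, and its constraint is tight for every initial segment of $\pi$. Given weights on the boxes, let $\pi$ sort them in decreasing order. Summation by parts shows that $q^\pi(G)$ maximizes the weighted sum over $Q(G)$. By separation, $Q(G)$ is therefore the convex hull of the vectors $q^\pi(G)$.

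The Simon–Zame theorem now gives a Borel selection $q(G)$ and a mixed equilibrium for it. At each profile $G$, let the agent draw $\pi$ from the lottery of least Euclidean norm that implements $q(G)$, and run the corresponding index policy. This strategy is measurable and optimal in every subgame. ∎

## Appendix B. Missing Proofs of Section 4

### B.1 Proof of Lemma 4.3

Call links, gate players and wires *long*. Their chords span intervals of length at least $Z-1$.

**Admissibility condition 2.** At an endpoint $z$ we have $w(z)=z^2$, so the condition is automatic. It remains to show $h_j(\ell_j)<h_i(\ell_j)$ whenever $i\ne j$ and $\ell_j\in(a_i,b_i)$.

- If $j$ is a register or relay, then $h_j(\ell_j)=1$. Player $i$ is long, and its endpoints are at least $1/4$ from $\ell_j$. So $h_i(\ell_j)\ge(Z-1)/8>1$.
- If $j$ is a link, then $h_j(\ell_j)\le Z\tau$. Both endpoints of $i$ are at least $1/4$ from $\ell_j$. So $h_i(\ell_j)\ge1/16$.
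- If $j$ is a wire, then $h_j(\ell_j)\le1/\Lambda$. Here $\ell_j-a_i\ge\Lambda/2$ and $b_i-\ell_j\ge1/\Lambda$. So $h_i(\ell_j)\ge1/2$.
- If $j$ is a gate player, then $h:=h_j(\ell_j)=\ell_j-a_j\le\Lambda-Z$. If $i$ is another gate player, then $h_i(\ell_j)\ge4\cdot\Lambda/2>h$. If $i$ is a wire, then $a_i\le a_j-Z/2$ and $b_i-\ell_j\ge1-Z/(50\Lambda)$. So $h_i(\ell_j)\ge h+Z/2-Z/50>h$.

**Admissibility condition 1.** Let $z<z'$ be consecutive marked points. Since $w(z')\ge z'^2$, only the case $z=\ell_j$ needs checking.

- For a link or wire, $z'=b_j$, and $L_j$ is increasing.
- For a register or relay, $z'\ge z+1/5$, so $z'^2>z^2+1=w(z)$.
- For $\mathrm{gate}(v)$, we have $w(z)=g_v^2-(a_j+g_v)\le g_v^2-\Lambda$. Also $z'\ge g_v-Z/\Lambda$, so $z'^2\ge g_v^2-4Z$.

**Interactions.** The coefficient of $f_j$ in the $\mu_j$-mass of an arc depends only on which points of $j$ the arc contains:

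| Points contained | all or none | $\{a_j\}$ | $\{\ell_j,b_j\}$ | $\{b_j\}$ | $\{a_j,\ell_j\}$ |
|---|---|---|---|---|---|
| Coefficient | $0$ | $s_j$ | $-s_j$ | $\theta_jm_j$ | $-\theta_jm_j$ |

For registers and relays, $\theta_jm_j=s_j$. For a long player $j$, no marked point lies between $\ell_j$ and $b_j$, except that the wires into $v$ end in the right arc of $\mathrm{gate}(v)$. Apart from that exception, the absolute coefficients of all long players in any arc sum to at most $2N+NZ+NZ^2\le Z^3$. Registers and relays not named below have coefficient zero.

*Relay of $v$.* Its left arc contains no marked point. Its right arc contains $a$ of $\mathrm{gate}(v)$ and $\{\ell,b\}$ of $\mathrm{link}(v)$. Take $k_i=\theta_ib_i^2Z^2$. The error is at most $k_i/Z$.

*Link of $v$.* Its right arc contains no marked point. Its left arc contains $\{a,\ell\}$ of $\mathrm{rel}(v)$, the point $b$ of $\mathrm{reg}(v)$, and points of long players. Take $k_i=(1-\theta_i)a_i^2\Lambda Z^4$. The input has positive sign, and the error is at most $k_i(\Lambda Z^3+Z^3)/(\Lambda Z^4)\le2k_i/Z$.

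*Register of $v$.* Its right arc contains $a$ of $\mathrm{link}(v)$. The only other points in its arcs are left endpoints of at most $2N$ wires. Take $k_i=\theta_ib_i^2Z$. Since $(1-\theta_i)a_i^2\le\theta_ib_i^2$, the error is at most $2Nk_i/Z=k_i/50$.

*Wire from $u$ to $v$.* Its right arc contains no marked point. Its left arc contains $\{\ell,b\}$ of $\mathrm{reg}(u)$ if it is copying, and only $b$ of $\mathrm{reg}(u)$ if it is inverting. This gives the sign $\chi_i$, with $k_i=(1-\theta_i)a_i^2\Lambda Z^3$. The arc also contains $\{a,\ell\}$ of $\mathrm{gate}(v)$, whose mass is at most $\Lambda Z^2$, and points of other long players. The error is at most $k_i(\Lambda Z^2+Z^3)/(\Lambda Z^3)\le2k_i/Z$.

*Gate player of $v$.* Its right arc contains exactly the points $\{\ell,b\}$ of the wires into $v$. Take $k_i=\theta_ib_i^2$; the inputs have negative sign. Its left arc contains $b$ of $\mathrm{rel}(v)$ and points of long players, with absolute coefficients summing to at most $2\Lambda Z^4$. The ratio of the two weights in (3) is
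$$\frac{(1-\theta_i)a_i^2}{\theta_ib_i^2}=\frac{a_i^2}{(\ell_i-a_i)b_i^2}\le\frac{18Z^2}{\Lambda^3}.$$
So the error is at most $36k_iZ^6/\Lambda^2=36k_i/Z^2$.

Since $Z\ge100$, every error is at most $k_i/50$. ∎

### B.2 Proof of Lemma 4.5

Let $B^\circ$ be the distribution function of the highest ladder score under full information. Since $\prod_{k\le j}(1-p_k)=\Phi_j$, this score equals each of $\zeta_1,\dots,\zeta_J$ with probability $p$. Also $p\le p_j=O^*(p)$, so $\sum_jp_j=O^*(1)$. From $K_j\le\zeta_j$ and (4),
$$B(x)\ge B^\circ(x)-O^*(\omega)\qquad\text{for }x\ge-1. \tag{6}$$

Let $A$ be the distribution function of the highest player score, and put $A_j=A(\zeta_j+\omega)$. By (4), $A_j\ge1/2$. Apply Lemma 4.4 with $S$ the set of ladder boxes, each deviating to full information.

The probability on the right side is $\int\mathbf 1\{x\ge-\omega\}A(x+\omega)\,dB(x)$. The integrand is nondecreasing, takes values in $[0,1]$, and vanishes below $-\omega$. By (6), the integral is at most $p\sum_{j=1}^JA_j+O^*(\omega)$.

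Since $\zeta_{j+1}+\omega<\zeta_j-\omega$, the $j$-th term on the left side is at least $p_jB(\zeta_{j+1})A_{j+1}$. Therefore
$$\sum_{j=1}^Jp_jB(\zeta_{j+1})A_{j+1}\le p\sum_{j=1}^JA_j+O^*(p).$$

Put $E_j=B(\zeta_{j+1})-\Phi_j$ for $0\le j\le J$. Then $E_0=0$, and $E_j\ge-O^*(\omega)$ by (6). We have $p_j\Phi_j=p(1-p_j)$ and $\sum_j(A_j-A_{j+1})\le1$. Hence
$$\sum_{j=1}^Jp_jA_{j+1}E_j\le O^*(p),\qquad\text{and so}\qquad\sum_{j=0}^JE_j^+=O^*(1).$$

Suppose $E_j>0$. Then $E_j\le jp$, and monotonicity of $B$ gives $E_{j-k}\ge E_j-kp$ for $0\le k\le j$. Summing the positive parts yields $E_j^2/(2p)\le O^*(1)$. Thus $|E_j|=O^*(\sqrt p)=O^*(\alpha^2)$ for every $j$.

Between consecutive points $\zeta_j$, the function $B$ is monotone and $\Phi$ varies by $p$. Both equal $1$ on $[X,\infty)$. The claim follows. ∎

### B.3 Proof of Lemma 4.6

Fix a player box $i$, and drop its index from $a,\ell,b,\theta,L$. Let $\mathcal T=\{a,\ell,b\}$. Let $\rho$ be the law of $K_i$ restricted to $[-1,\infty)$ and divided by $p_i$. It is supported on $[-1,b]$. Writing $|\rho|$ for its total mass, (4) gives
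$$|\rho|\le1+O^*(\omega),\qquad\int(x-a)^+d\rho\le\ell-a. \tag{7}$$

Let $A_{-i}$ be the distribution function of the highest score of the other player boxes, and put $V(z)=\widetilde W(z)A_{-i}(z-2\omega)$. Apply Lemma 4.4 with $S=\{i\}$, once for revealing and once for pooling. Use Lemma 4.5 and multiply by $X^2/p_i$ to obtain
$$\max\{(1-\theta)V(a)+\theta V(b),\ V(\ell)\}\le\int\widetilde W(x)A_{-i}(x+\omega)\,d\rho+O^*(\alpha^2). \tag{8}$$

**The first price function.** Let $\varphi(x)=L(\max\{x,a\})$. We claim that
$$\varphi(x)-W(x)\ge\frac{\operatorname{dist}(x,\mathcal T)}{2P^3}\qquad\text{on }[-1,b]. \tag{9}$$
The left side is piecewise linear, with breakpoints at marked points and at midpoints between consecutive marked points. It vanishes on $\mathcal T$. At $-1$ and at every other breakpoint it is at least $P^{-2}$. To the left of $a$, this follows from admissibility condition 1. At marked points in $(a,b)$, it follows from condition 2. At midpoints in $(a,b)$, it holds because $W$ has been constant since the preceding marked point while $L$ has slope at least $2$. Linear interpolation proves (9).

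By (4), $A_{-i}\ge1-O^*(\alpha)$ on $[-1,\infty)$. So (8) implies $L(\ell)-\int W\,d\rho\le O^*(\alpha)$. This difference equals
$$L(a)(1-|\rho|)+(a+b)\Big(\ell-a-\int(x-a)^+d\rho\Big)+\int(\varphi-W)\,d\rho.$$
By (7) and (9), each of the three terms is at least $-O^*(\omega)$. Hence each is $O^*(\alpha)$ in absolute value.

Put $q_z=\rho(N_z)$ for $z\in\mathcal T$. The third term gives $\int\operatorname{dist}(x,\mathcal T)\,d\rho=O^*(\alpha)$, so $\rho$ has mass $O^*(\alpha)$ outside the three neighborhoods. The first two terms then give
$$q_a+q_\ell+q_b=1+O^*(\alpha),\qquad\theta q_\ell+q_b=\theta+O^*(\alpha).$$
By the definition of $f_i$,
$$(q_a,q_\ell,q_b)=\big(f_i(1-\theta),\ 1-f_i,\ f_i\theta\big)+O^*(\alpha). \tag{10}$$
These conclusions hold for every player box.

**The second price function.** For $z\in\mathcal T$, put $M(z)=\mu_{-i}((z,\infty))$, with $\mu_{-i}$ evaluated at $f$. Marked points are at least $1/P$ apart. Applying (10) to the other player boxes therefore gives
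$$A_{-i}(x)=1-\alpha M(z)+O^*(\alpha^2)\qquad\text{for }|x-z|\le\tfrac1{2P}. \tag{11}$$
Define
$$V_z=\widetilde W(z)(1-\alpha M(z)),\qquad\Delta=(1-\theta)V_a+\theta V_b-V_\ell.$$
We have $\widetilde W(a)=a^2$, $\widetilde W(b)=b^2$ and $\widetilde W(\ell)=(1-\theta)a^2+\theta b^2-\alpha\beta_i$. Comparing with (3),
$$\Delta=\alpha D_i(f)+O^*(\alpha^2). \tag{12}$$

Write $\Delta^\pm=\max\{\pm\Delta,0\}$, and let
$$\psi(x)=V_a+\Delta^-+\frac{V_b-V_a}{b-a}(x-a)^+.$$
On $[-1,b]$, the function $\psi-\varphi$ has supremum norm and Lipschitz constant $O^*(\alpha)$. In particular, the constant term and slope of $\psi$ are positive, so (7) gives $\int\psi\,d\rho\le\psi(\ell)+O^*(\omega)$. Also $\psi(\ell)=\max\{(1-\theta)V_a+\theta V_b,\ V_\ell\}$. Thus (8) and (11) give
$$\int\big[\psi(x)-\widetilde W(x)A_{-i}(x+\omega)\big]\,d\rho\le O^*(\alpha^2). \tag{13}$$

Outside the three neighborhoods, the integrand differs from $\varphi-W$ by $O^*(\alpha)$, so it is nonnegative by (9).

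On $N_z\cap[-1,b]$, the integrand is within $O^*(\alpha^2)$ of $\psi(x)-\widetilde W(x)(1-\alpha M(z))$. This function is $\varphi-W$ plus an $O^*(\alpha)$-Lipschitz function. By (9), it is minimized at $z$. Its value there is $\Delta^+$ if $z=\ell$, and $\Delta^-$ if $z\in\{a,b\}$. So (13) yields
$$\Delta^+q_\ell+\Delta^-(q_a+q_b)\le O^*(\alpha^2).$$

If $D_i(f)\ge1$, then $\Delta\ge\alpha/2$ by (12). Hence $q_\ell=O^*(\alpha)$, and $i$ is high by (10). If $D_i(f)\le-1$, then likewise $q_a+q_b=O^*(\alpha)$, and $i$ is low. ∎

### B.4 Proof of Lemma 4.7

Let $t_k=-1+k\eta$, so that $t_{d-1}\le1<t_d$. A mechanism of sender $i$ is *graded with top grade $s\le d-1$* if its signal set is $\{0,\dots,s\}$ and the joint law $\nu(v,k)$ of prize and signal satisfies
$$\sum_v(v-t_{k+1})\nu(v,k)\ \le\ c_i\mathbf 1\{k=s\}\ \le\ \sum_v(v-t_k)\nu(v,k)\qquad(0\le k\le s). \tag{14}$$

For such a mechanism, $\kappa_i\in[t_k,t_{k+1}]$ on signal $k$, and $x_i>\sigma_i$ only on signal $s$. This is immediate if $c_i=0$. If $c_i>0$, the solution of $\sum_v(v-\sigma)\nu(v,s)=c_i$ lies in $[t_s,t_{s+1}]$. It is the reservation value, because all other signals have posterior mean at most $t_s$.

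For a graded mechanism, the agent uses the signal as the grade. For any other mechanism, she assigns grade $k$ when $\kappa_i\in[t_k,t_{k+1})$, and top grade $s$ when $\sigma_i\in[t_s,t_{s+1})$. She then runs the index policy with these labels. It ensures $\kappa_{\rm sel}\ge\max_i\kappa_i-\eta$, so it is $\eta$-optimal.

Replacing any mechanism by the one that reports only its grade produces a graded mechanism. Indeed, (14) is clear for $k<s$. Grade $s$ is the event $x_i\ge t_s$, and
$$\mathbb E\big[(x_i-t_{s+1})\mathbf 1\{x_i\ge t_s\}\big]\le\mathbb E(x_i-t_{s+1})^+\le c_i\le\mathbb E(x_i-t_s)^+.$$

So the available grade distributions are exactly the mixtures of those of graded mechanisms. To describe them, introduce a weight $\lambda_s\ge0$ and variables $\nu_s(v,k)\ge0$ for each $s$. Require $\sum_s\lambda_s=1$ and $\sum_k\nu_s(v,k)=\lambda_sH_i(\{v\})$, and impose (14) on $\nu_s$ with $\lambda_sc_i$ in place of $c_i$. Then $Y_i$ is the image of this system under $y_i(k)=\sum_{s,v}\nu_s(v,k)$. A feasible point is implemented by posting $\nu_s/\lambda_s$ with probability $\lambda_s$. ∎

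## Appendix C. Missing Proofs of Section 5

### C.1 Proof of Theorem 5.1

Use the agent's strategy from Lemma 4.7. The game (5) has an exact equilibrium $y^*$, namely a fixed point of $T$. Let $U_i^*$ be its payoff functions. Call a set $\Theta$ of grades containing $0$ and $d-1$ *fine* if
$$U_i^*(k')-U_i^*(k)\le\varepsilon/4$$
for all $i$ and all consecutive elements $k,k'$ of $\Theta$ with $k'\ge k+2$.

**Small fine sets exist.** The set of all grades is fine and has size $O(1/\eta)$. There is also a fine set of size $O(1/\varepsilon)$. Let $\nu$ be the sum of the laws of the highest and second-highest grades under $y^*$. The highest grade among the rivals of $i$ is one of these two, so
$$U_i^*(k')-U_i^*(k)\le\nu([k,k']).$$
For each multiple of $\varepsilon/4$ in $(0,2]$, take the first grade at which the cumulative mass of $\nu$ reaches it. Let $\Theta$ consist of these grades, their neighbors, and $0,d-1$. If $k,k'$ are consecutive in $\Theta$ and $k'\ge k+2$, then $[k,k']$ contains none of these first grades. Hence $\nu([k,k'])\le\varepsilon/4$.

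**The algorithm for a given $\Theta$.** Let $\xi=\varepsilon/(16(n+d))$. The *signature* of $y_i$ is the vector $(F_i^<(k),F_i^\le(k))_{k\in\Theta}$. Cover $[0,1]^{2|\Theta|}$ by a grid of cubes of side $\xi$. By linear programming, choose one representative in $Y_i$ for every cube that contains the signature of a point of $Y_i$.

A sequence of representatives $y_1,\dots,y_n$ defines vectors indexed by $\Theta$:
$$\mathbf p_0=\mathbf s_n=\mathbf 1,\qquad\mathbf p_i=\lfloor\mathbf p_{i-1}F_i^<\rfloor_\xi,\qquad\mathbf s_{i-1}=\lfloor\mathbf s_iF_i^\le\rfloor_\xi.$$
Products are coordinatewise, and $\lfloor\cdot\rfloor_\xi$ rounds down to a multiple of $\xi$. Then $\widehat U_i=\mathbf p_{i-1}\mathbf s_i$ is within $n\xi$ of $U_i$ on $\Theta$.

Let $k^-\le k\le k^+$ be the nearest elements of $\Theta$ on either side of $k$. Say that $y_i$ is *certified* if
$$\max_{y\in Y_i}\sum_ky(k)\widehat U_i(k^+)-\sum_ky_i(k)\widehat U_i(k^-)\le\frac{3\varepsilon}4. \tag{15}$$
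Since $U_i$ is nondecreasing, a certified sender has regret at most $3\varepsilon/4+2n\xi\le\varepsilon$.

Condition (15) is checked by a linear program. It and the two recurrences involve only $(\mathbf p_{i-1},\mathbf s_{i-1})$, $y_i$ and $(\mathbf p_i,\mathbf s_i)$. A sequence in which every sender is certified is therefore a path in a layered graph with $\xi^{-O(|\Theta|)}$ vertices per layer. We find one, if it exists, by graph search.

**A path exists when $\Theta$ is fine.** Choose representatives from the cubes containing the signatures of the $y_i^*$. Then $\widehat U_i$ is within $2n\xi$ of $U_i^*$ on $\Theta$. The second sum in (15) depends on $y_i$ only through its signature, and changes by at most $2d\xi$ when $y_i$ is replaced by $y_i^*$. Since $y_i^*$ is a best response and $\Theta$ is fine, the left side of (15) is at most
$$2\cdot\frac\varepsilon4+4n\xi+2d\xi\le\frac{3\varepsilon}4.$$

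If $\eta\ge\varepsilon$, we use the set of all grades. Otherwise we try all $d^{O(1/\varepsilon)}$ sets of size $O(1/\varepsilon)$. Both cases give the stated running time. ∎

### C.2 Proof of Corollary 5.2

Hardness follows from Lemma 4.6. For existence, let the ladder and floor boxes reveal fully. Consider the finite game in which each player box reveals or pools, and earns $\Phi(x)A_{-i}(x)$ when present with score $x$. Let the player boxes play a mixed Nash equilibrium of this game.

For each marked point $z$ of player $i$, the function $A_{-i}$ is now constant on $N_z$. Define $\psi$ as in Appendix B.3, with $V_z=\widetilde W(z)A_{-i}(z)$. The argument after (13) has no error term, and gives $\psi\ge\widetilde WA_{-i}$ on $[-1,b_i]$. Since $B^\circ\le\Phi$, (7) bounds the true payoff of every deviation by $p_i(\psi(\ell_i)+O^*(\omega))/X^2$.

The box's payoff in the finite game is $p_i\psi(\ell_i)/X^2$. Its true payoff is smaller by at most $p_ip$, even if it loses all ties. The regrets of the player boxes therefore sum to $O^*(\alpha^5)$.

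By (4), ladder box $j$ has regret at most
$$p_j\big(O^*(\omega)+\Pr[\text{some player box has score }\zeta_j]\big).$$
These bounds also sum to $O^*(\alpha^5)$. The floor cannot change its score and is never tied, so its regret is zero. The total regret is $O^*(\alpha^5)<1/n$. By continuity, the mixing probabilities can be taken rational. ∎

### C.3 Proof of Corollary 5.3

For the upper bounds, round each prize down to a multiple of $\eta/2$ and compute an $(\varepsilon,\eta/2)$-equilibrium of the rounded instance. Let the agent treat each posted mechanism as the mechanism it induces on the rounded prize. The senders' attainable payoffs are unchanged. Rounding lowers the payoff of every search policy by between $0$ and $\eta/2$, so the agent is $\eta$-optimal.

For hardness, start from the prizes $v_i$ of Step 2. Let $\xi=n^{-7}$, and let the $u_i$ be independent and uniform on $[0,1]$. Define $v_i'=(1-\xi)v_i+\xi u_i$ with probability $1-\xi$, and $v_i'=u_i$ otherwise. The new priors have positive piecewise-constant densities, and $\mathbb E|v_i-v_i'|\le2\xi$.

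Every mechanism for $v_i'$ induces one for $v_i$. Conversely, a sender who observes $v_i'$ can sample $v_i$ from its conditional law and then reveal or pool it. Under either coupling, the payoffs of any search policy for the two sets of prizes differ by at most $2n\xi$. An $n^{-5}$-optimal policy for the new prizes is therefore $2n^{-5}$-optimal for the original ones.

Thus, in any $(n^{-2},n^{-5})$-equilibrium of the new instance, the scores computed from the original prizes satisfy (4) and Lemma 4.4. Lemmas 4.5 and 4.6 then apply unchanged and recover a solution of the chord game. ∎
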